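\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\R}{\mathbb R}

\begin{document}

\title[A short proof of the maximum principle]{A short proof of the maximum principle for linear elliptic equations in dual G\aa rding cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Trudinger's maximum principle for linear elliptic operators whose principal coefficient matrix lies in the dual of a G\aa rding $k$-cone and whose drift lies in $L^p$. A single absorption reduces the estimate to the classical one of Aleksandrov with constant right hand side. The proof needs no $k$-contact sets, envelopes, non-smooth $k$-convex functions or Gronwall iteration. It also extends the theorem from $k\ge n/2$ to all $k$, under the same condition on the drift.
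\end{abstract}

\maketitle
\parskip=3pt

\section{Introduction}

The subject of this note is the maximum estimate for operators
\begin{equation}\label{1.1}
Lu=\A\cdot D^2u+b\cdot Du=a^{ij}D_{ij}u+b_iD_iu
\end{equation}
on a bounded open set $\Omega\subset\R^n$. The coefficients are measurable and $\A$ is symmetric and positive definite. Neither boundedness nor uniform ellipticity is assumed. Our purpose is to simplify the proof of the main theorem of Trudinger \cite{T}.

To state it, let $S_k$ be the $k$-th elementary symmetric polynomial on $\R^n$. The G\aa rding cone $\Gamma_k$, and the function $\rho_k$ on it, are
\begin{equation}\label{1.2}
\Gamma_k=\{\mu\in\R^n\ |\ S_1(\mu),\dots,S_k(\mu)>0\},\qquad
\rho_k=\Big\{S_k\Big/\binom nk\Big\}^{1/k}.
\end{equation}
The dual cone $\Gamma_k^*$ consists of those $\lambda\in\R^n$ for which
\begin{equation}\label{1.3}
\rho_k^*(\lambda):=\inf\Big\{\frac{\lambda\cdot\mu}{n}\ \Big|\ \mu\in\Gamma_k,\ \rho_k(\mu)\ge1\Big\}>0.
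\end{equation}
These notions apply to symmetric matrices through their eigenvalues. In particular, $\Gamma_n^*$ is the positive cone and $\rho_n^*(\A)=(\det\A)^{1/n}$.

\begin{Theorem}
Let $1\le k\le n$, $\A(\Omega)\subset\Gamma_k^*$ and $b/\rho_k^*(\A)\in L^p(\Omega)$, where $p>n$, or $p\ge n$ if $k=n$. Suppose that $q\ge k$ and $q>n/2$, and put $d=\operatorname{diam}\Omega$. Then every $u\in W^{2,q}_{loc}(\Omega)\cap C^0(\bar\Omega)$ satisfies
\begin{equation}\label{1.4}
\sup_\Omega u\le\sup_{\partial\Omega}u+Cd^{2-n/q}\Big\|\frac{(Lu)^-}{\rho_k^*(\A)}\Big\|_{L^q(\Omega)},
\end{equation}
where $C$ depends only on $n,k,p,q$ and $\beta:=d^{1-n/p}\|b/\rho_k^*(\A)\|_{L^p(\Omega)}$.
\end{Theorem}

For $k\ge n/2$ this is Theorem 1.1 of \cite{T}. The case $k=n$ is due to Aleksandrov (see \cite{A,GT}), and the case $b=0$ to Kuo and Trudinger \cite{KT}. For $k<n/2$, the estimate is obtained in \cite{T} by a separate argument, under the different hypothesis $b/\sqrt{\rho_k^*(\A)\lambda_{min}(\A)}\in L^p(\Omega)$. The recent proofs of the Pucci conjecture \cite{CTW,HW} concern uniformly elliptic operators without drift. An extension to $b\in L^{2q}$ is noted in \cite{CTW}, but it does not contain Theorem 1.1.

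The proof in \cite{T} starts from a contact set version of the estimate in \cite{KT}. That estimate rests on the solvability of Hessian equations, together with either Wang's Sobolev inequality and Moser iteration or the theory of Hessian measures. The gradient estimate of Trudinger and Wang \cite{TW} is then applied to the non-smooth $k$-envelope of $u$, which settles small drifts. General drifts are reached, following Pucci \cite{P}, by slicing the contact set and using a discrete Gronwall inequality.

We use instead the following observation. If $n\rho_k(D^2v)=f$, then $v$ is a barrier for $L$ up to the error $|b||Dv|$. When $p>n$, the $L^k$ norm of $f$ controls this error in $L^m$ for some $m$ \emph{strictly larger} than $k$. The error is therefore at most a constant plus a function which is small in $L^k$, however large the drift may be. The small part is absorbed, and the constant is handled by Aleksandrov's estimate. The case $b=0$ is not needed beforehand. We do not recover the refinement (2.10) of \cite{T}, in which the norms are taken over contact sets.

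The other ingredients have earlier sources. The Hessian barrier comes from \cite{KT}, and its gradient bound is a smooth case of \cite[Theorem 4.1]{TW}, whose relevance to the drift was recognised in \cite{T}. Monge--Amp\`ere barriers and absorption arguments are familiar from Krylov's treatment of the case $k=n$ \cite{K1,K2}. We include proofs of both the gradient bound and Aleksandrov's estimate. Apart from standard calculus and the Sobolev inequalities, we quote only the following facts.

\begin{itemize}
\item[(a)] The cone $\Gamma_k$ is convex \cite{G}, and $\rho_l\ge\rho_k$ on $\Gamma_k$ for $l\le k$ (Maclaurin's inequalities).

\item[(b)] If $B$ is a ball and $\psi\in C^\infty(\bar B)$ is positive, there is $v\in C^\infty(\bar B)$ with $D^2v\in\Gamma_k$, $S_k(D^2v)=\psi$ in $B$ and $v=0$ on $\partial B$ \cite[Theorem 3]{CNS}.

\item[(c)] If $\A>0$ and $b$ are smooth on a closed ball $\bar B$, then $L$ is an isomorphism from $W^{2,m}(B)\cap W_0^{1,m}(B)$ onto $L^m(B)$ for $1<m<\infty$ \cite[Theorem 9.15, Lemma 9.17]{GT}.
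\end{itemize}

Facts (a) and (b) also underlie the original proof. Facts (b) and (c) are used only qualitatively, and no constant from them enters \eqref{1.4}.

\section{Proof of Theorem 1.1}

Let $B$ and $B_2$ be the balls of radii $1$ and $2$ about the origin, and write $\|\cdot\|_m$ for the norm in $L^m(B)$. Let $\mathcal F$ be the set of positive functions $f\in C^\infty(\bar B_2)$ with $\|f\|_{L^k(B_2)}\le1$. We will use the following barrier, which is constructed in Section 3.

\begin{Lemma}
Let $k<n$ and let $r,s\in[1,\infty]$ satisfy
\begin{equation}\label{2.1}
\frac1r>\frac1k-\frac1n,\qquad \frac1s>\frac1k-\frac2n.
\end{equation}
For each $f\in\mathcal F$ there is a non-positive $v\in C^\infty(\bar B_2)$ such that
\begin{equation}\label{2.2}
D^2v\in\Gamma_k,\qquad n\rho_k(D^2v)=f,\qquad \|v\|_s+\|Dv\|_r\le C(n,k,r,s).
\end{equation}
\end{Lemma}

\subsection*{Reduction to smooth data}
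By H\"older's inequality we may take $q<\infty$. After dividing $L$ by $\rho_k^*(\A)$, translating and dilating, we have $\rho_k^*(\A)=1$, $d=1$, $\Omega\subset B$ and $\|b\|_{L^p(\Omega)}=\beta$. Then, as in \cite{KT},
\begin{equation}\label{2.3}
\A\cdot H\ge n\rho_k(H)\quad\text{for all matrices } H\in\Gamma_k.
\end{equation}
Indeed, in an orthonormal eigenbasis of $\A$, the diagonal of $H$ is a convex combination of permutations of the eigenvalues of $H$, and \eqref{1.3} applies to each permutation. Condition \eqref{2.3} is preserved by averaging $\A$, and by (a) it holds for the identity matrix.

It is enough to prove
\begin{equation}\label{2.4}
\sup_\Omega u\le\sup_{\partial\Omega}u+C\|(Lu)^-\|_{L^q(\Omega)}
\end{equation}
for open $\Omega\subset B$ and $u\in C^2(\bar\Omega)$, when the coefficients are smooth on $\bar B$, the matrix $\A>0$ satisfies \eqref{2.3}, and $\|b\|_p\le\beta$.

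To see this, let $L_N$ equal $L$ on $E_N=\{x\in\Omega\ |\ |\A|+|b|\le N\}$ and equal $\Delta$ on the rest of $\R^n$. Fix an open set $\Omega'\Subset\Omega$, and mollify both $u$ and the coefficients of $L_N$. The mollified coefficients satisfy the above conditions and converge boundedly almost everywhere. The mollifications of $u$ converge uniformly on $\bar\Omega'$ and in $W^{2,q}(\Omega')$. Hence \eqref{2.4} passes to $L_N$ and $u$ on $\Omega'$. Since
\[
(L_Nu)^-\le(Lu)^-+|\Delta u|\chi_{\Omega\setminus E_N},
\]
we may let $N\to\infty$, and then let $\Omega'$ exhaust $\Omega$.

From now on we assume the data are smooth in this sense, and that $\sup_{\partial\Omega}u=0<M:=\sup_\Omega u$. By \eqref{2.3} and (a) we have, whatever the value of $k$,
\begin{equation}\label{2.5}
\A\cdot H\ge n(\det H)^{1/n}\quad\text{for all } H\ge0.
\end{equation}
Taking $H=\A^{-1}$ shows that $\det\A\ge1$.

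\subsection*{The case $k=n$}
Here we recall Aleksandrov's argument. If $|\xi|<M/2$, the function $u-\xi\cdot x$ has an interior maximum. Thus the image under $Du$ of $E=\{x\in\Omega\ |\ D^2u\le0\}$ contains all such $\xi$. For $\kappa>\|(Lu)^-\|_{L^n(\Omega)}$, \eqref{2.5} gives
\[
|\det D^2u|^{1/n}\le(Lu)^-+|b||Du|\le\big(\kappa^{-1}(Lu)^-+|b|\big)(\kappa+|Du|)\quad\text{on } E.
\]
By the area formula for the map $Du/\kappa$,
\[
\int_{|\xi|<M/(2\kappa)}\frac{d\xi}{(1+|\xi|)^n}
\le\int_E\frac{|\det D^2u|}{(\kappa+|Du|)^n}\le(1+\|b\|_n)^n.
\]
As $(1+|\xi|)^{-n}$ is not integrable over $\R^n$, we obtain $M\le C\kappa$. With H\"older's inequality, this proves Theorem 1.1 for $k=n$.

\subsection*{Absorption of the drift}
Now let $k<n<p$. For $h\in L^\infty(B)$, let $w=Gh$ be the solution of $Lw=-h$ in $B$, $w=0$ on $\partial B$, given by (c). It belongs to $W^{2,n}(B)\cap C^0(\bar B)$, and the case just proved supplies the comparison principle for such functions. In particular $G$ preserves order. Since $\det\A\ge1$, that case also gives
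\begin{equation}\label{2.6}
0\le G1\le C.
\end{equation}

Fix $s$ as in \eqref{2.1}. Because $p>n$, we can fix $r$ as in \eqref{2.1} so that
\[
\frac1m:=\frac1r+\frac1p<\frac1k.
\]
We claim that
\[
K:=\sup_{f\in\mathcal F}\|Gf\|_s
\]
is bounded in terms of $n,k,p,s$ and $\beta$.

Given $f\in\mathcal F$, take $v$ from Lemma 2.1 and set $g=|b||Dv|$. By \eqref{2.3}, $Lv\ge f-g$ in $B$. Since $v\le0$, comparison and H\"older's inequality give
\begin{equation}\label{2.7}
0\le Gf\le-v+Gg,\qquad \|g\|_m\le\|b\|_p\|Dv\|_r\le C.
\end{equation}
By (c) and the embedding $W^{2,m}(B)\subset L^s(B)$, the operator $G$ is continuous from $L^m(B)$ to $L^s(B)$, with a norm which may depend on $L$. Hence \eqref{2.7} shows that $K$ is finite. The same continuity yields
\begin{equation}\label{2.8}
\|Gh\|_s\le K\|h\|_k\quad\text{for } 0\le h\in L^\infty(B),
\end{equation}
because $h$, extended by zero, is a limit in $L^m(B_2)$ of positive smooth functions.

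For any constant $T>0$ we have $g\le T+T^{1-m/k}g^{m/k}$. Inserting this in \eqref{2.7}, and using \eqref{2.8} and \eqref{2.6}, we find
\[
\|Gf\|_s\le\|v\|_s+T\|G1\|_s+KT^{1-m/k}\|g\|_m^{m/k}
\le C(1+T)+CT^{1-m/k}K.
\]
As $m>k$, we can choose $T$ so that $CT^{1-m/k}=1/2$. Taking the supremum over $f$ then gives $K\le2C(1+T)$, as claimed.

\subsection*{Completion of the proof}
For $0\le t<M$, let $\Omega_t=\{x\in\Omega\ |\ u>t\}$. By comparison, $u-t\le G\big((Lu)^-\chi_{\Omega_t}\big)$ in $\Omega_t$, so that by \eqref{2.8},
\begin{equation}\label{2.9}
\|u-t\|_{L^s(\Omega_t)}\le C\|(Lu)^-\|_{L^k(\Omega_t)}.
\end{equation}
If $k>n/2$, we take $s=\infty$ and $t=0$, and \eqref{2.4} follows for all $q\ge k$.

If $k\le n/2<q$, we finish with the usual level set argument (cf.\ \cite{S}). Choose $s$ in \eqref{2.1} so that $\delta:=1/k-1/q-1/s>0$, and put $F=\|(Lu)^-\|_{L^q(\Omega)}$. By \eqref{2.9} and H\"older's inequality,
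\[
\phi(t):=\int_{\Omega_t}(u-t)\le CF|\Omega_t|^{1+\delta}.
\]
On $(0,M)$ the function $\phi$ is positive and Lipschitz, with $\phi'=-|\Omega_t|$ almost everywhere. Therefore $1\le-(CF/\phi)^{1/(1+\delta)}\phi'$, and integration gives
\[
M\le CF^{1/(1+\delta)}\phi(0)^{\delta/(1+\delta)}\le CF.
\]
This proves \eqref{2.4}, and with it Theorem 1.1. \qed

\section{Proof of Lemma 2.1}

Let $v$ be the solution in $B_2$ given by (b), with $\psi=\binom nk(f/n)^k$. Since $\Delta v>0$, we have $v\le0$, and the outer normal derivative $v_\nu$ is non-negative. Only the bound in \eqref{2.2} remains to be proved.

The matrix $S_k^{ij}=\partial S_k(D^2v)/\partial v_{ij}$ is divergence free \cite{R}, so that $kS_k(D^2v)=D_i(S_k^{ij}D_jv)$. On $\partial B_2$ we have $Dv=v_\nu\nu$, the tangential block of $D^2v$ is $\frac12v_\nu I$, and $S_k^{ij}\nu_i\nu_j$ is $S_{k-1}$ of this block. Hence
\[
2^{1-k}\binom{n-1}{k-1}\int_{\partial B_2}v_\nu^k=k\int_{B_2}S_k(D^2v)\le C,
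\]
and consequently $\int_{B_2}\Delta v=\int_{\partial B_2}v_\nu\le C$. Green's representation formula for the ball gives $|Dv(x)|\le C\int_{B_2}|x-y|^{1-n}\Delta v(y)\,dy$, so that
\begin{equation}\label{3.1}
\|Dv\|_{L^r(B_2)}\le C\quad\text{for } 1\le r<\frac n{n-1}.
\end{equation}
For $k=1$ this is the whole range of $r$ in \eqref{2.1}.

For $1<k<n$ the remaining exponents have the form
\[
r=\frac{n\alpha}{n-1},\qquad 1\le\alpha<\tau:=\frac{k(n-1)}{n-k},
\]
and we reach them by the $p$-Laplacian argument of \cite{TW}. First note that
\begin{equation}\label{3.2}
S_1(\mu)+(\tau-1)\mu_i\ge0\quad\text{for }\mu\in\Gamma_k,\ i=1,\dots,n.
\end{equation}
This is clear if $\mu_i\ge0$. Otherwise the mean $a$ of the other entries is positive, and $(a,\dots,a,\mu_i)\in\Gamma_k$ by convexity and symmetry. The positivity of $S_k$ at this point reads $(n-k)a+k\mu_i>0$, which gives \eqref{3.2}.

By \eqref{3.2}, $D^2v\ge-(\tau-1)^{-1}(\Delta v)I$, and in particular $|D^2v|\le C\Delta v$. Setting $w=(1+|Dv|^2)^{1/2}$, we obtain
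\begin{equation}\label{3.3}
\begin{aligned}
\operatorname{div}(w^{\alpha-1}Dv)
&=w^{\alpha-1}\big\{\Delta v+(\alpha-1)w^{-2}D_{ij}vD_ivD_jv\big\}\\
&\ge\frac{\tau-\alpha}{\tau-1}\,w^{\alpha-1}\Delta v\ \ge\ C^{-1}|D(w^\alpha)|.
\end{aligned}
\end{equation}
Let $\eta=4-|x|^2$ and $z=\eta^nw$. Multiplying \eqref{3.3} by $\eta^{n\alpha}$ and integrating by parts gives $\int_{B_2}\eta^{n\alpha}|D(w^\alpha)|\le C\int_{B_2}\eta^{n\alpha-1}w^\alpha$. The Sobolev inequality in $W_0^{1,1}(B_2)$ and H\"older's inequality now yield
\begin{align*}
\|z\|_{L^r(B_2)}^\alpha
&\le C\int_{B_2}|D(z^\alpha)|\le C\int_{B_2}\eta^{n\alpha-1}w^\alpha\\
&=C\int_{B_2}z^{\alpha-1/n}w^{1/n}
\le C\|z\|_{L^r(B_2)}^{\alpha-1/n}\|w\|_{L^1(B_2)}^{1/n}.
\end{align*}
Thus $\|Dv\|_r\le\|z\|_{L^r(B_2)}\le C\|w\|_{L^1(B_2)}\le C$, by \eqref{3.1}.

Finally, we may increase $r$ within \eqref{2.1} so that $1/s>1/r-1/n$. Since $v$ vanishes on $\partial B_2$, \eqref{3.1} also bounds $\|v\|_1$. The Sobolev embedding theorem then gives $\|v\|_s\le C(\|Dv\|_r+\|v\|_1)\le C$. \qed

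\end{document}
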